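\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\im{\operatorname{Im}}
\newcommand\Ord{\operatorname{Ord}}
\newcommand\cS{{\mathcal S}}
\newcommand\cK{{\mathrm k}}
\newcommand\cF{{\mathrm F}}
\newcommand\cR{{\mathcal R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cL{{\mathcal L}}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title{PreHamiltonian pairs and compatible rational Hamiltonian operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,B$ be a preHamiltonian pair of scalar difference operators and let $K$ be a rational Hamiltonian operator. Carpentier, Mikhailov and Wang proved that $AB^{-1}K$ is Hamiltonian and compatible with $K$ as soon as it is skew-symmetric. We give a short, self-contained proof of this theorem. It uses one formula for the obstruction to the Jacobi identity and elementary comparisons of leading terms. We also show that the converse, stated by the same authors, is false in general. We prove it under a coprimality hypothesis, and we give an equivalence which holds without that hypothesis.
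\end{abstract}

\section{Introduction}

An integrable equation often comes with one Hamiltonian operator $K$ and a recursion operator $R$. One then expects $RK$ to be a second Hamiltonian operator, compatible with $K$ in the sense of Magri \cite{Mag78}. On a manifold it is not enough for $R$ to be Nijenhuis and for $RK$ to be skew-symmetric: the theory of Magri and Morosi \cite{MM84} also asks for a certain concomitant of $R$ and $K$ to vanish. Carpentier, Mikhailov and Wang \cite{CMW20} found that scalar differential--difference equations need no such extra condition.

For instance, with $\cS$ denoting the shift, the Volterra chain $u_t=u(u_1-u_{-1})$ has the Hamiltonian operator $K=u(\cS-\cS^{-1})u$ and the recursion operator $R=AB^{-1}$, where
\[
A=u(\cS+1)(u\cS-\cS^{-1}u),\qquad B=u(\cS-1)
\]
form a preHamiltonian pair \cite{CMW19}. The product
\[
RK=u(\cS+1)(u\cS-\cS^{-1}u)(1+\cS^{-1})u
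\]
is visibly skew-symmetric. By the main theorem of \cite{CMW20} (Theorem 4 there\footnote{All statements and numbers quoted from \cite{CMW20} and \cite{CMW19} refer to the arXiv versions.}), nothing else has to be checked:
\begin{quote}
{\it If $A,B$ is a preHamiltonian pair, $K$ is a rational Hamiltonian operator and $H=AB^{-1}K$ is skew-symmetric, then $H+\lambda K$ is Hamiltonian for every constant $\lambda$.}
\end{quote}
This theorem is applied to the Narita--Itoh--Bogoyavlensky and Adler--Postnikov equations in \cite{CMW20}, and to a discrete Kaup--Kupershmidt equation in \cite{PW24}. A differential precursor appears in \cite{CarpKN}.

The only proof we know of is the original one. It first builds a new preHamiltonian pair, adapted to the denominator of $K$, by means of least common multiples and a lemma from \cite{CMW19} on their images. It then shows by a long computation that two operators are skew-symmetric. It ends with two divisibility lemmas, one of which is proved by induction on the order.

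Our proof has no new pair, no such computation and no induction. We write the obstruction $J$ to the Jacobi identity in a form which is skew-symmetric on sight and works with any denominator. For the pencil $H+\lambda K$ it equals $J^{(0)}+\lambda J^{(1)}$. The preHamiltonian hypothesis gives $J^{(0)}=RJ^{(1)}$, and skew-symmetry then gives $J^{(1)}=0$. Unlike \cite{CMW20}, we do not use linearity in $\lambda$ of the $2$-form attached to $A+\lambda B$, which is not automatic (Remark \ref{rem:linear}).

Several ingredients are borrowed. The operator $J$ is the classical one \cite{Dorf93}, and formula \eqref{eq:key} is essentially the computation in \cite[Proposition 4]{CMW20}. Lemma \ref{lem:const} is the closing observation in the proof of \cite[Proposition 5]{CMW20}. The comparison of highest shifts in Lemma \ref{lem:bidiff} is adapted from \cite[Lemma 1]{CMW20}, and Lemma \ref{lem:res} replaces the inductive Lemma 2 of that paper. All of these are proved below.

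In Section \ref{sec2} we fix notation and prove three lemmas on rational operators. Section \ref{sec3} contains the definitions and the proof of the main theorem. Section \ref{sec4}, on which that proof does not depend, deals with the converse \cite[Theorem 5]{CMW20}. There we find that
\begin{quote}
{\it there are compatible rational Hamiltonian operators $H$ and $K$ for which $HK^{-1}$ is not the ratio of any preHamiltonian pair,}
\end{quote}
and we prove two corrected statements.

\section{Difference operators and three lemmas}\label{sec2}

Let $\cK$ be a field of characteristic zero and let $\cF=\cK(\ldots,u_{-1},u_0,u_1,\ldots)$, with $u=u_0$. The shift $\cS$ is the $\cK$-automorphism $u_i\mapsto u_{i+1}$ of $\cF$, and $a_i=\cS^i(a)$. An element of $\cF$ involves finitely many variables, so $a_n=a$ with $n\neq0$ implies $a\in\cK$.

Difference operators form the ring $\cR=\cF[\cS,\cS^{-1}]$, in which $\cS a=a_1\cS$. It acts faithfully on $\cF$, as one sees by applying an operator to $u_n$ with $n$ large. We use the following standard facts \cite[Section 2.2]{CMW19}.
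\begin{itemize}
\item $\cR$ is a left and right Euclidean domain. Its skew field of fractions $\cQ$ consists of the \emph{rational operators}. Each of them can be written both as a right and as a left fraction.
\item Each $P\in\cQ$ has a \emph{minimal} decomposition $P=AC^{-1}$. It satisfies $UA+VC=1$ for some $U,V\in\cR$, and every other decomposition is $(AG)(CG)^{-1}$ with $0\ne G\in\cR$.
\item $\cQ$ is contained in the skew field of Laurent series $\cF((\cS^{-1}))$. The highest power of $\cS$ in a non-zero series is its \emph{degree}. Degrees add under multiplication.
\end{itemize}
The adjoint $\dagger$ is the anti-involution of $\cQ$ which fixes $\cF$ and sends $\cS$ to $\cS^{-1}$. An operator $P$ is \emph{skew-symmetric} if $P^\dagger=-P$.

The Fr\'echet derivative of $b\in\cF$ is $b_*=\sum_i\frac{\partial b}{\partial u_i}\cS^i$, and $b_*[x]$ is its value on $x\in\cF$. The Lie bracket on $\cF$ is $[a,b]=b_*[a]-a_*[b]$. The derivation $b\mapsto b_*[x]$ commutes with $\cS$, so it extends to a derivation $P\mapsto P_*[x]$ of $\cQ$ which commutes with $\dagger$. For $A\in\cR$ and $a\in\cF$ define $(D_A)_a\in\cR$ by $(D_A)_a(b)=A_*[b](a)$. Thus
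\begin{equation}\label{eq:chain}
(Aa)_*=(D_A)_a+Aa_* .
\end{equation}

A \emph{bidifference operator} $\Theta$ is a family of difference operators of the form
\[
\Theta_a=\sum_i a_iW^{(i)},\qquad a\in\cF,
\]
with finitely many non-zero $W^{(i)}\in\cR$. The $W^{(i)}$ are determined by the family, because $\cR$ acts faithfully. Examples are $A_*[a]$ and $(D_A)_a$. The class is closed under adjoints, under multiplication by $\cR$ on either side, and under substitutions $a\mapsto Ga$ with $G\in\cR$.

We say that $R\in\cQ$ is \emph{conjugate to a function} if $R=XfX^{-1}$ with $f\in\cF$ and $0\neq X\in\cQ$.

\begin{Lem}\label{lem:const}
Let $K\neq0$ and $RK$ be skew-symmetric rational operators. If $R$ is conjugate to a function, then $R\in\cK$.
\end{Lem}
\begin{proof}
Let $R=XfX^{-1}$ and $Z=X^{-1}K(X^\dagger)^{-1}$. Both $Z$ and $fZ$ are skew-symmetric, so $fZ=Zf$. Being non-zero and skew-symmetric, $Z$ is not in $\cF$, so its series has a non-zero term in $\cS^n$ with $n\ne0$. Hence $f_n=f$, and $R=f\in\cK$.
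\end{proof}

\begin{Lem}\label{lem:res}
Let $R,E\in\cQ$, where $R$ is not conjugate to a function. If the operators $Y(\lambda)=(R+\lambda)^{-1}E$, $\lambda\in\cK$, span a finite-dimensional right $\cF$-vector space $\mathcal V$, then $E=0$.
\end{Lem}
\begin{proof}
Suppose that $E\neq0$. Take finitely many $Y(\lambda)$ spanning $\mathcal V$ and a constant $\mu$ different from these $\lambda$. The operator $T=(R+\mu)^{-1}$ satisfies
\[
TY(\lambda)=\frac{Y(\lambda)-Y(\mu)}{\mu-\lambda},
\]
so $T\mathcal V\subseteq\mathcal V$. Elements of distinct degrees are independent, so only finitely many degrees occur in $\mathcal V$. Therefore $\deg T=0$. Take $0\ne X\in\mathcal V$ of least degree, and $f\in\cF$ such that $TX$ and $Xf$ have the same leading term. By minimality $TX=Xf$. Then $R=X(f^{-1}-\mu)X^{-1}$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:bidiff}
Let $N\in\cQ$ be not conjugate to a function. If a bidifference operator $\Theta$ satisfies $N\Theta_a=\Theta_aN^\dagger$ for all $a\in\cF$, then $\Theta=0$.
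\end{Lem}
\begin{proof}
Write $N=V^{-1}U$, where $U,V\in\cR$ have leading terms $p\cS^r$ and $q\cS^s$. The hypothesis reads $U\Theta_aV^\dagger=V\Theta_aU^\dagger$. Suppose that $\Theta\neq0$, and let $a_mW$ be the term of $\Theta_a$ with the highest shift of $a$. The terms with the highest shift of $a$ on the two sides are
\[
a_{m+r}\,p\cS^rWV^\dagger\qquad\mbox{and}\qquad a_{m+s}\,q\cS^sWU^\dagger .
\]
Hence $r=s$ and $fW=WN^\dagger$, where $f=(p/q)_{-r}$. Taking adjoints gives $N=W^\dagger f(W^\dagger)^{-1}$, a contradiction.
\end{proof}

\section{PreHamiltonian pairs and compatibility}\label{sec3}

\subsection{Definitions and a criterion}

For $A,C\in\cR$ we introduce the bidifference operators
\begin{align*}
\alpha^A_a&=A_*[Aa]-(D_A)_aA,\\
\beta^{A,C}_a&=C_*[Aa]-(D_C)_aA+(D_C)_a^\dagger A+(D_A)_a^\dagger C .
\end{align*}
The next two definitions are those of \cite[Definitions 5, 6 and 8]{CMW20}.

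\begin{Def}\label{def:pre}
An operator $A\in\cR$ is preHamiltonian if $\im A$ is closed under the Lie bracket or, equivalently, if $\alpha^A_a\in A\cR$ for all $a\in\cF$. Two operators $A,B\in\cR$ are a preHamiltonian pair if $A+\lambda B$ is preHamiltonian for every $\lambda\in\cK$.
\end{Def}

The equivalence in this definition is taken as known in \cite{CMW20}. For completeness we prove it in Remark \ref{rem:equiv}.

\begin{Def}\label{def:ham}
A skew-symmetric $P\in\cQ$ is Hamiltonian if there are a decomposition $P=AC^{-1}$ and a bidifference operator $\omega$, with $\omega_a(b)=-\omega_b(a)$, such that
\[
\alpha^A_a=A\omega_a,\qquad \beta^{A,C}_a=C\omega_a\qquad\mbox{for all }a\in\cF .
\]
Hamiltonian operators $H,K$ are compatible if $H+\lambda K$ is Hamiltonian for every $\lambda\in\cK$.
\end{Def}

For a skew-symmetric $P\in\cQ$ and $x,\xi\in\cF$ put
\begin{equation}\label{eq:J}
J_P(x,\xi)=P_*[x]-\Delta P-P\Delta^\dagger,\qquad\mbox{where}\quad \Delta=x_*-P\xi_* .
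\end{equation}
This operator is skew-symmetric, and it is homogeneous quadratic in the pair $(P,x)$.

\begin{Pro}\label{pro:crit}
Let $P=AC^{-1}$ be any decomposition of a skew-symmetric operator, and let $J_a=J_P(Aa,Ca)$. Then
\begin{equation}\label{eq:key}
J_aC=\alpha^A_a-P\beta^{A,C}_a ,
\end{equation}
and $C^\dagger J_aC$ is a bidifference operator. Moreover, $P$ is Hamiltonian if and only if $J_a=0$ for all $a\in\cF$.
\end{Pro}
\begin{proof}
Let $x=Aa$ and $\xi=Ca$. By \eqref{eq:chain} and $PC=A$,
\[
\Delta=(D_A)_a-P(D_C)_a,\qquad \Delta^\dagger=(D_A)_a^\dagger+(D_C)_a^\dagger P,\qquad P_*[x]C=A_*[x]-PC_*[x].
\]
Substitution into \eqref{eq:J} gives \eqref{eq:key}. Since $C^\dagger P=-A^\dagger$, we get the bidifference operator $C^\dagger J_aC=C^\dagger\alpha^A_a+A^\dagger\beta^{A,C}_a$.

Replacing $A,C$ by $AG,CG$ with $0\neq G\in\cR$ replaces $J_a$ by $J_{Ga}$. Each coefficient of $C^\dagger J_aC$ has the form $L(a)$ with $L\in\cR$, and $LG=0$ only if $L=0$. So the condition that all $J_a$ vanish does not depend on the decomposition.

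If $P$ is Hamiltonian, then \eqref{eq:key} gives $J_a=0$ for the decomposition in Definition \ref{def:ham}. Conversely, let all $J_a$ vanish and take the decomposition to be minimal, with $UA+VC=1$. Put $\omega_a=C^{-1}\beta^{A,C}_a$. Then $A\omega_a=\alpha^A_a$ by \eqref{eq:key}, so that
\begin{equation}\label{eq:bez}
\omega_a=U\alpha^A_a+V\beta^{A,C}_a
\end{equation}
is a bidifference operator. If $A\neq0$, it inherits antisymmetry from $\alpha^A_a(b)=A_*[Aa](b)-A_*[Ab](a)$, as $\cR$ is a domain. If $A=0$, then $\omega=0$.
\end{proof}

\subsection{The main theorem}

\begin{The}\label{main}
Let $A$ and $B\neq0$ be a preHamiltonian pair, and let $K$ be a rational Hamiltonian operator. If $H=AB^{-1}K$ is skew-symmetric, then $H$ is Hamiltonian and compatible with $K$.
\end{The}
\begin{proof}
Let $R=AB^{-1}$. Constant multiples of $K$ are Hamiltonian, so we may assume that $K\ne0$ and $R\notin\cK$. By Lemma \ref{lem:const}, $R$ is not conjugate to a function.

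Write $B^{-1}K=GC^{-1}$ with $G,C\in\cR$, and put $A_\lambda=A+\lambda B=(R+\lambda)B$. Then
\[
H+\lambda K=(R+\lambda)K=(A_\lambda G)C^{-1}.
\]
By Proposition \ref{pro:crit} we must show that $J_a(\lambda)=J_{H+\lambda K}(A_\lambda Ga,Ca)$ vanishes for all $a$ and $\lambda$. This is a polynomial in $\lambda$ of degree at most two. Its coefficient of $\lambda^2$ is $J_K(BGa,Ca)$, which is zero because $K$ is Hamiltonian. Hence
\[
J_a(\lambda)=J^{(0)}_a+\lambda J^{(1)}_a,\qquad\mbox{with $J^{(0)}_a$ and $J^{(1)}_a$ skew-symmetric.}
\]

\emph{Step 1: $J^{(0)}_a=RJ^{(1)}_a$.} Fix $a$, and let $\alpha(\lambda)=\alpha_a^{A_\lambda G}$ and $\beta(\lambda)=\beta_a^{A_\lambda G,C}$. By the Leibniz rule,
\[
\alpha(\lambda)=\alpha^{A_\lambda}_{Ga}\,G+A_\lambda\bigl(G_*[A_\lambda Ga]-(D_G)_aA_\lambda G\bigr).
\]
As $A_\lambda$ is preHamiltonian, $\alpha(\lambda)=A_\lambda\nu(\lambda)$ with $\nu(\lambda)\in\cR$. Multiplying \eqref{eq:key} on the left by $(R+\lambda)^{-1}$ and subtracting $J_a^{(1)}C$, we obtain
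\begin{equation}\label{eq:step}
(R+\lambda)^{-1}\bigl(J^{(0)}_a-RJ^{(1)}_a\bigr)C=B\nu(\lambda)-K\beta(\lambda)-J^{(1)}_aC .
\end{equation}
The operators $A_\lambda\neq0$, $\alpha(\lambda)$ and $\beta(\lambda)$ are polynomial in $\lambda$, so the powers of $\cS$ in them are bounded above and below independently of $\lambda$. The same holds for $\nu(\lambda)$, since highest and lowest powers add in a product. Thus the right-hand side of \eqref{eq:step} stays in a finite-dimensional right $\cF$-vector space, and Lemma \ref{lem:res} gives $J^{(0)}_a=RJ^{(1)}_a$.

\emph{Step 2: $J^{(1)}_a=0$.} Both $J^{(1)}_a$ and $RJ^{(1)}_a$ are now skew-symmetric, so $RJ^{(1)}_a=J^{(1)}_aR^\dagger$. By Proposition \ref{pro:crit}, $\Theta_a=C^\dagger J^{(1)}_aC$ is a bidifference operator. It satisfies $N\Theta_a=\Theta_aN^\dagger$, where $N=C^\dagger R(C^\dagger)^{-1}$ is conjugate to $R$. Lemma \ref{lem:bidiff} gives $\Theta=0$. Therefore $J^{(1)}_a=J^{(0)}_a=0$ for all $a$.
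\end{proof}

\begin{Rem}\label{rem:equiv}
The two forms of Definition \ref{def:pre} agree. Indeed,
\[
[Aa,Ab]=\alpha^A_a(b)+A\bigl(b_*[Aa]-a_*[Ab]\bigr),
\]
so it suffices to see that $\im M\subseteq\im A$ implies $M\in A\cR$ when $M,A\in\cR$ and $A\neq0$. Let $\Ord$ denote the difference between the highest and lowest powers of $\cS$. If the claim fails, Euclidean division gives $M\neq0$ with $\im M\subseteq\im A$ and $\Ord M<\Ord A$. Choose $t\in\cK$ so that no non-zero coefficient of $A$ or $M$ has a zero or a pole along a hyperplane $u_j=t$. For $c\in\cF$ let $\Pi(c)$ be the set of $j$ such that $c$ has a pole along $u_j=t$. Then $\Pi\bigl(M(\frac1{u-t})\bigr)$ is non-empty and has diameter $\Ord M$. On the other hand, $\Pi(Ac)$ is empty if $\Pi(c)$ is empty. Otherwise it has diameter at least $\Ord A$, because the two extreme poles cannot cancel. So $M(\frac1{u-t})\notin\im A$, a contradiction.
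\end{Rem}

\begin{Rem}\label{rem:linear}
For a preHamiltonian pair, the form $\omega^\lambda_a=A_\lambda^{-1}\alpha^{A_\lambda}_a$ is taken to be linear in $\lambda$ in \cite{CMW20}. In \cite{Carp17} linearity is part of the definition. It does not follow from Definition \ref{def:pre}: the pair $A=u_1$, $B=1$ has $\omega^\lambda_a(b)=\frac{u_2+\lambda}{u_1+\lambda}(a_1b-ab_1)$. Theorem \ref{main} holds under either convention, since the proof uses only the weaker one.
\end{Rem}

\section{The converse statement and a counterexample}\label{sec4}

Theorem 5 of \cite{CMW20} asserts that the ratio of two compatible rational Hamiltonian operators is always the ratio of a preHamiltonian pair. Its proof relies on a coprimality claim, which we turn into a hypothesis.

\begin{The}\label{conv}
Let $H=AC^{-1}$ and $K=BC^{-1}$ be compatible Hamiltonian operators. If $A+\lambda B$ and $C$ are right coprime for two values of $\lambda\in\cK$, then $A,B$ is a preHamiltonian pair.
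\end{The}
\begin{proof}
The operator $\omega_a(\lambda)=C^{-1}\beta_a^{A_\lambda,C}$ has degree at most one in $\lambda$, and $\alpha^{A_\lambda}_a=A_\lambda\omega_a(\lambda)$ by Proposition \ref{pro:crit}. By \eqref{eq:bez} it lies in $\cR$ for two values of $\lambda$, hence for all.
\end{proof}

The hypothesis can be met whenever $H$ or $K$ is a difference operator: take for $C$ the minimal denominator of the other one. It cannot be dropped in general. The following example pulls back a pencil with constant coefficients along $v=\ln(u_1-u)$. It is akin to Carpentier's operator $\partial^{-1}u''\partial$, which is hereditary but not the ratio of an integrable pair, and the obstruction we use is the one he found for weakly non-local operators \cite{Carp17}.

\begin{Pro}\label{pro:counter}
Let $p=u_1-u$ and $X=p^{-1}(\cS-1)$. The operators
\[
H=X^{-1}(\cS-\cS^{-1})(X^\dagger)^{-1},\qquad K=X^{-1}(\cS^2-\cS^{-2})(X^\dagger)^{-1}
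\]
are Hamiltonian and compatible. In no decomposition $HK^{-1}=AB^{-1}$ is $A$ preHamiltonian.
\end{Pro}
\begin{proof}
We first show that $P=X^{-1}P_0(X^\dagger)^{-1}$ is Hamiltonian for every skew-symmetric $P_0\in\cK[\cS,\cS^{-1}]$. Write $X^{-1}P_0=ME^{-1}$ with $M,E\in\cR$, so that $P=M(X^\dagger E)^{-1}$. For $a\in\cF$ put $x=Ma$, $\eta=Ea$ and $\xi=X^\dagger\eta$. Then $Xx=P_0\eta$. Taking Fr\'echet derivatives, we find
\[
Xx_*+X_*[x]=P_0\eta_*,\qquad \xi_*=X^\dagger\eta_*+\Sigma,\qquad \Sigma=-(\cS^{-1}-1)\frac{\eta}{p^2}(\cS-1)=\Sigma^\dagger .
\]
With $\Gamma=X^{-1}X_*[x]$ this gives $\Delta=-\Gamma-P\Sigma$ in \eqref{eq:J}, while $P_*[x]=-\Gamma P-P\Gamma^\dagger$. Hence $J_P(x,\xi)=0$, and Proposition \ref{pro:crit} applies. In particular every $H+\lambda K$ is Hamiltonian, and so is $K$.

Now let $HK^{-1}=AB^{-1}$. Then $A\neq0$ and $XB=(\cS+\cS^{-1})XA$. Take adjoints and apply both sides to $p$. Since $X^\dagger(p)=0$, we get
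\[
A^\dagger(\theta)=0,\qquad\mbox{where}\quad \theta=X^\dagger(p_1+p_{-1})=\frac{p+p_{-2}}{p_{-1}}-\frac{p_1+p_{-1}}{p}.
\]
Let $\int$ denote the class modulo $\im(\cS-1)$. Then $\int\theta y=0$ for every $y\in\im A$. If $A$ is preHamiltonian, it follows that for all $y,z\in\im A$
\[
0=\int\bigl((\theta z)_*[y]-(\theta y)_*[z]-\theta\,[y,z]\bigr)=\int z\,(\theta_*-\theta_*^\dagger)(y).
\]
The pairing $\int bc$ is non-degenerate because $1\notin\im(\cS-1)$. Hence $A^\dagger(\theta_*-\theta_*^\dagger)A=0$, that is, $\theta_*=\theta_*^\dagger$. But the coefficient of $\cS^2$ is $-1/p$ in $\theta_*$ and $-1/p_1$ in $\theta_*^\dagger$.
\end{proof}

A true equivalence results if we ask only for the Nijenhuis (hereditary) property. Its necessity, and identity \eqref{eq:tors} below, are classical \cite{GD79,FF81,MM84}. Put $\cL_xR=R_*[x]-x_*R+Rx_*$.

\begin{The}\label{iff}
Let $K=BC^{-1}\neq0$ be Hamiltonian, let $H=AC^{-1}$ be skew-symmetric, and let $R=AB^{-1}$. Then $H$ is Hamiltonian and compatible with $K$ if and only if $\cL_{Aa}R=R\,\cL_{Ba}R$ for all $a\in\cF$.
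\end{The}
\begin{proof}
Both statements hold if $R\in\cK$, so let $R\notin\cK$. We keep the notation of the proof of Theorem \ref{main}, with $G=1$, and write $J^{(2)}_a=0$ for the coefficient of $\lambda^2$. For skew-symmetric $P$ put $L_xP=P_*[x]-x_*P-Px_*^\dagger$. Then
\[
J_P(x,\xi)=L_xP+P(\xi_*-\xi_*^\dagger)P,\qquad L_xH=(\cL_xR)K+R\,L_xK .
\]
Expanding, we see that the terms with $\xi_*-\xi_*^\dagger$ and with $L_xK$ cancel in
\begin{equation}\label{eq:tors}
J^{(0)}_a-RJ^{(1)}_a+R^2J^{(2)}_a=(\cL_{Aa}R-R\,\cL_{Ba}R)K .
\end{equation}
So the stated condition is equivalent to $J^{(0)}_a=RJ^{(1)}_a$ for all $a$. This is necessary for $J_a(\lambda)$ to vanish identically, and by Step 2 it is sufficient.
\end{proof}

\section{Concluding remarks}

The two hypotheses of Theorem \ref{main} have separate roles. By \eqref{eq:tors}, the preHamiltonian pair serves only to make $R$ Nijenhuis. What remains is the mixed term $J^{(1)}$, which plays the part of the Magri--Morosi concomitant. Skew-symmetry removes it, because a non-zero $J^{(1)}$ would make $R$ conjugate to a function, and hence constant.

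All three lemmas use that the operators are scalar, so that leading terms can be divided by and cannot multiply to zero. We make no claim about matrix operators.

\end{document}
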